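\documentclass[a4paper,11pt]{amsart}

\usepackage[top=3.3cm, bottom=3cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\secat}{{\rm secat}}
\newcommand{\tc}{{\rm TC}}
\newcommand{\fH}{\langle H\rangle}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Sectional category of subgroup inclusions by induction on skeleta]{On the sectional category of subgroup inclusions: a proof by induction on skeleta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\l{}aszczyk, Carrasquel-Vera and Espinosa Baro showed that the sectional category of a subgroup inclusion $H\hookrightarrow G$ is the least $n$ for which the canonical map $EG\to E_{\fH}G$ deforms equivariantly into the $n$-skeleton. We prove this by induction on $n$, from Urysohn's lemma and cellular approximation. The argument takes place in the given classifying space and needs no join, nerve or triangulation.
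\end{abstract}

\maketitle

\section*{Introduction}

A map $f\colon X\to Y$ has \emph{sectional category} at most $n$ if $Y$ is a union of $n+1$ open sets over each of which $f$ has a section up to homotopy. The least such $n\geq 0$, or $\infty$ if there is none, is denoted $\secat(f)$. This invariant goes back to Schwarz \cite{Schwarz}. Its best known instances are the Lusternik--Schnirelmann category and Farber's topological complexity $\tc$ \cite{Farber}.

Farber, Grant, Lupton and Oprea \cite[Theorem 3.3]{FGLO} expressed the topological complexity of a finite $K(\pi,1)$ through the skeleta of a classifying space of $\pi\times\pi$, taken for a family of subgroups generated by the diagonal. B\l{}aszczyk, Carrasquel-Vera and Espinosa Baro \cite[Theorem 1.2]{BCE} extended their description to the sectional category of an arbitrary subgroup inclusion $H\hookrightarrow G$. This extension, Theorem \ref{thm:main} below, is our subject.

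We know of two earlier proofs, and both pass through an auxiliary complex. The one in \cite{BCE}, modelled on \cite{FGLO}, uses the joins of $G/H$. It combines Schwarz's theorem on fibrewise joins, the identification of these with Borel constructions, the fact that the infinite join is a classifying space, the equivariant Whitehead theorem and cellular approximation. The other, found independently by Capovilla, L\"oh and Moraschini \cite[Proposition 7.5 and Lemma 7.6]{CLM}, applies to any family of subgroups. It uses equivariant nerve maps in one direction, and covers of simplicial complexes by open stars in the other; see also \cite[Section 2]{CLL}.

The objective of this note is to remove the auxiliary complex. We use instead two features of the skeleta $E_n$ of any model of the classifying space. First, once the centres of its $n$-cells are deleted, $E_n$ retracts onto $E_{n-1}$. Second, $E_{n-1}$ contracts $H$-equivariantly inside $E_n$. The first trades one dimension for one open set, and the second trades one open set for one dimension.

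The devices involved are classical. Deleting centres of cells is the usual way to bound the category of a CW complex by its dimension. Interpolating between two maps by a Urysohn function is the two-set case of the construction in Schwarz's theorem, familiar from the theory of the equivariant genus \cite{Bartsch}. Our contribution is to apply them directly to the skeleta, after which the machinery listed above is no longer needed.\medskip

\noindent\textbf{Notation.} We fix a discrete group $G$ and a subgroup $H$. Actions are on the left, $G/H$ is the discrete $G$-set of left cosets, and $G$ acts diagonally on products and trivially on discs and intervals. A \emph{$G$-map} is a continuous equivariant map.

\section{Sectional category and skeleta of classifying spaces}

Let $EG$ be the universal cover of a $K(G,1)$ complex. The covering $p\colon EG/H\to EG/G$ is a map $K(H,1)\to K(G,1)$ inducing the inclusion on fundamental groups, so by definition
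\[ \secat(H\hookrightarrow G)=\secat(p). \]

Besides the basic properties of coverings, we use the following textbook facts.

\begin{proposition}\label{prop:facts}\leavevmode
\begin{enumerate}
\item CW complexes are normal \cite[Proposition A.3]{Hatcher}. Closed subspaces of normal spaces are normal. In a normal space, any two disjoint closed sets are separated by a continuous real function (Urysohn's lemma).
\item Every $G$-map between $G$-CW complexes is $G$-homotopic to a cellular one. If it is already cellular on a $G$-subcomplex, the homotopy can be taken constant there \cite[Theorem II.2.1]{tomDieck}.
\end{enumerate}
\end{proposition}

\subsection{The characterization of $\secat(H\hookrightarrow G)$}

Let $\fH$ be the family of all subgroups of conjugates of $H$. Let $E=E_{\fH}G$ be any model of its classifying space. Thus $E$ is a $G$-CW complex with isotropy groups in $\fH$, and every $G$-CW complex with isotropy groups in $\fH$ has a $G$-map to $E$, unique up to $G$-homotopy. We write $E_n$ for the $n$-skeleton of $E$, and $\rho\colon EG\to E$ for the map given by this universal property.

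\begin{theorem}[{\cite[Theorem 1.2]{BCE}}]\label{thm:main}
For every $n\geq 0$, we have $\secat(H\hookrightarrow G)\leq n$ if and only if $\rho$ is $G$-homotopic to a composite of $G$-maps $EG\to E_n\hookrightarrow E$. Hence $\secat(H\hookrightarrow G)$ is the least $n$ for which such a factorization exists, and is infinite if there is none.
\end{theorem}

Call a subset of a $G$-space \emph{small} if it is open, invariant and admits a $G$-map to $G/H$. The empty set is small, and so is the preimage of a small set under a $G$-map. Covers by small sets define the equivariant genus studied in \cite{Bartsch}. The first lemma restates the definition of $\secat(p)$ in these terms. It is known \cite[Theorem 2.2]{EB}, and we include a direct proof.

\begin{lemma}\label{lem:sections}
We have $\secat(H\hookrightarrow G)\leq n$ if and only if $EG$ is a union of $n+1$ small sets.
\end{lemma}

\begin{proof}
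Let $q\colon EG\to EG/G$ be the projection. The invariant open subsets of $EG$ are the sets $q^{-1}(U)$ with $U$ open, and a homotopy section of the covering $p$ can be deformed to a section. So it suffices to show that $p$ has a section over $U$ exactly when $q^{-1}(U)$ is small.

As the action is free, $gH\mapsto Hg^{-1}x$ is a bijection from $G/H$ to the fibre of $p$ over $q(x)$, for each $x\in EG$. The rule
\[ s(q(x))=Hg^{-1}x \quad\Longleftrightarrow\quad \varphi(x)=gH \]
therefore matches set-theoretic sections $s$ over $U$ with equivariant functions $\varphi\colon q^{-1}(U)\to G/H$. If $N\subseteq q^{-1}(U)$ is an open set with pairwise disjoint translates, the sheets of $p$ over $q(N)$ are the images of the sets $g^{-1}N$, one for each coset $gH$. On $N$, the function $\varphi$ records the sheet chosen by $s$. Hence $s$ is continuous if and only if $\varphi$ is locally constant.
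\end{proof}

\subsection{Induction on skeleta}

Each of the next two lemmas gives one implication of the theorem.

\begin{lemma}\label{lem:down}
The $G$-space $E_n$ is a union of $n+1$ small sets.
\end{lemma}

\begin{proof}
Let $S$ be the $G$-set of $n$-cells of $E$. Each of its orbits has the form $G/K$ with $K\subseteq aHa^{-1}$ for some $a\in G$, and maps to $G/H$ by $gK\mapsto gaH$. So there is a $G$-map $S\to G/H$. This settles the case $n=0$, where $E_0=S$.

For $n\geq 1$, the space $E_n$ is obtained by attaching $S\times D^n$ equivariantly to $E_{n-1}$. The union $S\times\operatorname{int}D^n$ of the open $n$-cells maps to $S$, so it is small in $E_n$. The complement $W$ of the centres $S\times\{0\}$ is open and invariant, and radial projection in each cell gives a $G$-map $r\colon W\to E_{n-1}$. By induction $E_{n-1}$ is a union of $n$ small sets. Their preimages under $r$, together with $S\times\operatorname{int}D^n$, cover $E_n$.
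\end{proof}

\begin{lemma}\label{lem:up}
Let $X$ be a $G$-space with $X/G$ normal. If $X$ is a union of small sets $U_0,\ldots,U_n$, then there is a $G$-map $X\to E_n$.
\end{lemma}

\begin{proof}
The universal property and cellular approximation give a $G$-map $c\colon G/H\to E_0$. Choose a $G$-map $\varphi\colon U_n\to G/H$. If $n=0$, then $c\circ\varphi$ is the required map, so let $n\geq 1$ and argue by induction.

The $G$-CW complex $G/H\times E_{n-1}$ has isotropy groups in $\fH$. Its two cellular $G$-maps $(z,y)\mapsto y$ and $(z,y)\mapsto c(z)$ to $E$ are therefore $G$-homotopic. The cylinder on this complex has dimension at most $n$, so cellular approximation relative to the ends yields a $G$-map
\[ h\colon G/H\times E_{n-1}\times[0,1]\to E_n,\qquad h(z,y,0)=y,\quad h(z,y,1)=c(z). \]

Put $U=U_0\cup\dots\cup U_{n-1}$. The sets $X\setminus U_n$ and $X\setminus U$ are closed, invariant and disjoint. Urysohn's lemma in $X/G$ gives an invariant continuous function $\tau\colon X\to[-1,2]$ equal to $-1$ on the first set and to $2$ on the second. In particular,
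\[ A=\{\tau\leq 1\}\subseteq U \qquad\text{and}\qquad \{\tau\geq 0\}\subseteq U_n. \]
The $G$-space $A$ is the union of its $n$ small subsets $A\cap U_0,\ldots,A\cap U_{n-1}$, and $A/G$ is normal because it is closed in $X/G$. By induction there is a $G$-map $f\colon A\to E_{n-1}$. Define
\[
F(x)=
\begin{cases}
f(x) & \text{if } \tau(x)\leq 0,\\
h\big(\varphi(x),f(x),\tau(x)\big) & \text{if } 0\leq\tau(x)\leq 1,\\
c\big(\varphi(x)\big) & \text{if } \tau(x)\geq 1.
\end{cases}
\]
These three $G$-maps are defined on closed invariant sets which cover $X$, and they agree where $\tau=0$ and where $\tau=1$. So $F\colon X\to E_n$ is a $G$-map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\secat(H\hookrightarrow G)\leq n$. By Lemma \ref{lem:sections}, $EG$ is a union of $n+1$ small sets. Since $EG/G$ is a CW complex, Lemma \ref{lem:up} provides a $G$-map $EG\to E_n$. Its composite with $E_n\hookrightarrow E$ is $G$-homotopic to $\rho$ by the universal property.

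Conversely, any $G$-map $EG\to E_n$ pulls the cover of Lemma \ref{lem:down} back to a cover of $EG$ by $n+1$ small sets. Then $\secat(H\hookrightarrow G)\leq n$ by Lemma \ref{lem:sections}.
\end{proof}

Taking $n=\dim E$ recovers \cite[Corollary 1.4]{BCE}.

\begin{corollary}
Every model of $E_{\fH}G$ has dimension at least $\secat(H\hookrightarrow G)$.
\end{corollary}

\section{Final remarks on other families}

The shorter argument also covers the more general setting of \cite{CLM}. Let $\cF$ be a non-empty family of subgroups of $G$, closed under conjugation and passage to subgroups, and let $T=\coprod_{K\in\cF}G/K$. Lemmas \ref{lem:down} and \ref{lem:up} use only two properties of the $G$-set $G/H$: its isotropy groups lie in the family, and each member of the family fixes one of its points. The $G$-set $T$ has both properties for $\cF$. The same proofs, with $T$ in place of $G/H$, therefore give the following.

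\begin{proposition}\label{prop:families}
A $G$-space $X$ with $X/G$ normal admits a $G$-map to $(E_{\cF}G)_n$ if and only if it is a union of $n+1$ invariant open sets, each admitting a $G$-map to $T$.
\end{proposition}

Now let $q\colon X\to B$ be the universal cover of a connected CW complex with fundamental group $G$, and let $U\subseteq B$ be open. The path components of $q^{-1}(U)$ are open, so $q^{-1}(U)$ has a $G$-map to $T$ exactly when their stabilizers lie in $\cF$. Up to conjugacy, these stabilizers are the images in $G$ of the groups $\pi_1(U,u)$, $u\in U$. By Proposition \ref{prop:families}, $B$ is a union of $n+1$ open sets for which all these images lie in $\cF$ if and only if the classifying map $X\to E_{\cF}G$ deforms equivariantly into the $n$-skeleton. This is \cite[Proposition 7.5]{CLM}.

\begin{thebibliography}{99}

\bibitem{Bartsch}
T. Bartsch, \emph{Topological methods for variational problems with symmetries}, Lecture Notes in Math. 1560, Springer, 1993.

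\bibitem{BCE}
Z. B\l{}aszczyk, J. G. Carrasquel-Vera and A. Espinosa Baro, \emph{On the sectional category of subgroup inclusions and Adamson cohomology theory}, J. Pure Appl. Algebra \textbf{226} (2022), 106959. Statement numbers refer to arXiv:2012.11912.

\bibitem{CLL}
P. Capovilla, K. Li and C. L\"oh, \emph{Combination of open covers with $\pi_1$-constraints}, arXiv:2505.04292.

\bibitem{CLM}
P. Capovilla, C. L\"oh and M. Moraschini, \emph{Amenable category and complexity}, Algebr. Geom. Topol. \textbf{22} (2022), 1417--1459.

\bibitem{tomDieck}
T. tom Dieck, \emph{Transformation groups}, de Gruyter Studies in Mathematics 8, de Gruyter, 1987.

\bibitem{EB}
A. Espinosa Baro, \emph{Sectional category of subgroup inclusions and sequential topological complexities of aspherical spaces as $\mathcal{A}$-genus}, arXiv:2502.06670.

\bibitem{Farber}
M. Farber, \emph{Topological complexity of motion planning}, Discrete Comput. Geom. \textbf{29} (2003), 211--221.

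\bibitem{FGLO}
M. Farber, M. Grant, G. Lupton and J. Oprea, \emph{Bredon cohomology and robot motion planning}, Algebr. Geom. Topol. \textbf{19} (2019), 2023--2059.

\bibitem{Hatcher}
A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{Schwarz}
A. S. Schwarz, \emph{The genus of a fiber space}, Amer. Math. Soc. Transl. (2) \textbf{55} (1966), 49--140.

\end{thebibliography}

\end{document}
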